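# Star Expressions with Skip: A Completeness Theorem and a Counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milner's axioms for regular expressions modulo bisimilarity are known to be complete, and so are their analogues for many other kinds of branching once the constant 1 (skip) is removed. We study what happens when 1 and other kinds of branching are present together. We prove completeness for probabilistic branching and for weights in a large class of semirings. The Boolean case recovers Grabmayer's theorem, without crystallization. We then show that the result does not extend to conditional branching: the axioms of Guarded Kleene Algebra with Tests (GKAT) are incomplete without the uniqueness axiom. This answers a question of Smolka et al. in the negative.

## 1 Introduction

Milner [1] read regular expressions as processes, proposed axioms for their bisimilarity, and asked whether these axioms are complete. His system has a rule for solving one equation in one unknown. Some larger systems of equations have no solution among the expressions, so the classical argument through automata is unavailable.

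Grabmayer and Fokkink [2] answered the question for expressions without 1. Schmid, Rot and Silva [3] extracted a general method from that proof: find a class of automata that contains the expressions, has unique solutions, and is closed under homomorphic images. The subject has since moved in two directions. Grabmayer [4] restored 1 and solved Milner's problem, using a procedure called *crystallization* to get around the failure of closure under images. Kappé, Schmid and Silva [5], and then Kappé and Schmid [6], varied the branching and obtained completeness for conditional, probabilistic and other choices, always without 1.

Calculi with both features were set up in [7]. The best known is GKAT, the algebra of while programs [8]. Its axioms are complete when supplemented by a *uniqueness axiom* for systems of any size [8, 9]. Whether the rule for one equation suffices was asked in [8], and the question is still described as open in 2026 [10]. The completeness theorems of [11] and [12] concern, respectively, a richer language and a coarser equivalence.

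We prove the following.

- The rule for one equation is complete for star expressions with 1 under probabilistic branching. It is also complete over every zero-sum-free, multiplicatively cancellative semiring whose addition is idempotent or cancellative (Theorem 4.2). To our knowledge, only nondeterministic branching was known.
- The closure requirement of [3] can be bypassed. Every homomorphic image of a layered system has a unique solution, whether or not the image is layered (Theorem 4.1).
- The axioms of GKAT are incomplete, both for language equivalence and for bisimilarity (Theorem 5.1). In particular, the theorem of [6] becomes false in its full generality when 1 is added.

Section 2 introduces the calculi, and Section 3 adapts the method of [3]. Section 4 carries the method out, and Section 5 treats GKAT. The longer proofs are in the appendices.

## 2 Coalgebras and Weighted Star Expressions

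Call a semiring $S$ with $0\ne1$ *suitable* if

1. $r+w=0$ implies $r=w=0$;
2. for $r\neq0$, each of $rw=rw'$ and $wr=w'r$ implies $w=w'$;
3. addition is idempotent or cancellative.

The Booleans, $\mathbb N$, $\mathbb R_{\ge0}$, and the tropical and Viterbi semirings are suitable. We fix one of two kinds of branching. In the *weighted* case, $S$ is suitable and every finite family of weights is *admissible*. In the *probabilistic* case, $S=\mathbb R_{\geq0}$ and a family is admissible if its sum is at most 1.

Let $TX$ be the set of formal sums $\sum_i w_i\cdot x_i$ over $X$ with admissible weights. We write $t[x:=t_x]$ for substitution. By conditions 1 and 2, summands never cancel under substitution.

Given a set $A$ of actions, the *star expressions* are
$$\mathrm{Exp}\ni e,f::=1\mid a\in A\mid \textstyle\sum_i w_i\cdot e_i\mid ef\mid e^{r,w},$$
where $(w_i)$ and $(r,w)$ are admissible. The empty sum is written $0$. The loop $e^{r,w}$ repeats $e$ with weight $r$ and stops with weight $w$. Expressions form a coalgebra $\partial:\mathrm{Exp}\to T(\{\checkmark\}+A\times\mathrm{Exp})$:
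$$\partial 1=\checkmark,\qquad \partial a=(a,1),\qquad \partial\textstyle\sum_i w_i\cdot e_i=\sum_i w_i\cdot\partial e_i,$$
$$\partial(ef)=\partial e\,[(a,e'):=(a,e'f),\ \checkmark:=\partial f],$$
$$\partial(e^{r,w})=r\cdot\partial e\,[(a,e'):=(a,e'e^{r,w})]+w\cdot\checkmark .$$
The body $e$ of a loop must be *guarded*, meaning that $\checkmark$ does not occur in $\partial e$ (see Remark 4.1). *Bisimilarity* $\sim$ is the largest equivalence such that related expressions have the same $\partial$ after passing to equivalence classes.

Let $\equiv$ be the least congruence closed under the following laws.

- **(T)** All equations between nested sums that hold in $T$.
- **(M)** $e(fg)\equiv(ef)g$ and $1e\equiv e\equiv e1$.
- **(D)** $(\sum_i w_i\cdot e_i)f\equiv\sum_i w_i\cdot(e_if)$.
- **(U)** $e^{r,w}\equiv r\cdot(e\,e^{r,w})+w\cdot1$.
- **(RSP)** If $e$ is guarded and $g\equiv r\cdot(eg)+w\cdot f$, then $g\equiv e^{r,w}f$.

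**Lemma 2.1.** *(a) If $e\equiv f$, then $e\sim f$. (b) $e\equiv\partial e\,[\checkmark:=1,\ (a,e'):=ae']$.*

### 2.1 Linear systems and solutions

Put $\mathbb E=\mathrm{Exp}/{\equiv}$. A *system* is a finite set $Y$ with a map $\delta:Y\to T(\mathbb E+A\times Y)$. We call the elements of $\mathbb E$ *constants* and the pairs $(a,y)$ *moves*.

For $s:Y\to\mathbb E$, let $t[s]\in\mathbb E$ be the value of $t$ when each $(a,y)$ is read as $a\,s(y)$. A *solution* is a map $s$ with $s(y)=\delta(y)[s]$ for all $y$. A *homomorphism* is a map of systems that commutes with $\delta$ and leaves constants fixed. Solutions pull back along homomorphisms.

For $W\subseteq Y$ and $v:Y\setminus W\to\mathbb E$, the system $Y|_W^v$ has carrier $W$. It is obtained by replacing each move $(a,y)$ with $y\notin W$ by the constant $a\,v(y)$.

**Lemma 2.2.** *Every equation $x=\sum_i w_i\cdot a_ig_ix+\sum_j w'_j\cdot c_j$, with $a_i\in A$, $g_i,c_j\in\mathbb E$ and jointly admissible weights, has exactly one solution in $\mathbb E$.*

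An element $z\in\mathbb E$ is *dead* if $z0=z$, and *live* otherwise. If $z$ is dead, then so is $az$, and $zg=z0g=z$ for every $g$. The element 1 is live by Lemma 2.1(a).

## 3 A Local Approach without Closure

We follow the *local approach* of [3], with a different last step. For a class $\mathcal C$ of systems, the steps are these.

- **Step 1.** Show that $\equiv$ is sound. This is Lemma 2.1(a).
- **Step 2.** For any $e,f$, find $X\in\mathcal C$ whose only constant is 1, and a homomorphism $\ell:X\to\mathrm{Exp}$ (reading 1 as $\checkmark$) whose image contains $e$ and $f$.
- **Step 3.** Show that each member of $\mathcal C$ has exactly one solution.
- **Step 4.** Show that each homomorphic image of a member of $\mathcal C$ has a solution.

Step 4 does not ask for the image to lie in $\mathcal C$. That solvability of the collapse is enough is also the starting point of [4].

**Proposition 3.1.** *If Steps 1–4 hold, then $e\equiv f$ if and only if $e\sim f$.*

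*Proof.* Suppose $e\sim f$, and take $X$ and $\ell$ from Step 2. By Lemma 2.1(b), $x\mapsto[\ell(x)]_\equiv$ solves $X$. Identifying states with bisimilar labels gives a surjective homomorphism $q:X\to Y$. If $t$ solves $Y$, then $t\circ q$ solves $X$, and so equals $[\ell(-)]_\equiv$. Hence $e\equiv f$. ∎

## 4 Layered Systems and their Images

### 4.1 Layering

Our class is a weighted variant of the LLEE charts of [2]. Its silent edges play the part of the 1-transitions of [4].

A *presentation* is a finite, linearly ordered set $N=X\sqcup H$ of *nodes*, divided into *states* $X$ and *hubs* $H$, with a map $\rho:N\to T(\mathbb E+A\times X+H)$. There is an edge from $n$ to the target of each move in $\rho(n)$, and a *silent* edge from $n$ to each hub in $\rho(n)$.

**Definition 4.1.** A presentation is *layered* if the following hold.

- **(L1)** Each node has at most one silent edge, and that edge leads to a larger node.
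- **(L2)** Suppose $n<h$, and $n$ and $h$ lie on a closed walk whose nodes are all at most $h$. Then each path from $n$ that avoids $h$ visits only nodes that are below $h$ and have no live constant.

By (L1), we can define $\delta(n)=\rho(n)[k:=\delta(k)]_{k\in H}$ by downward induction. The resulting system $(X,\delta)$ is called *layered*. Its solutions correspond exactly to the maps $s:N\to\mathbb E$ with $s(n)=\rho(n)[s]$, and we identify the two.

Layering survives deleting edges, deleting nodes together with their edges, changing nonzero weights, and adding dead constants. In particular, any move may be replaced by a dead constant.

**Lemma 4.1.** *The layered systems satisfy Step 2.*

### 4.2 Existence and uniqueness of solutions

**Lemma 4.2.** *Every layered presentation has exactly one solution $s$. If no live constant is reachable from $n$, then $s(n)$ is dead.*

### 4.3 Reroutings and homomorphic images

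**Theorem 4.1.** *Every homomorphic image of a layered system has exactly one solution.*

The proof reduces to a strongly connected presentation, and then splits in two.

If the largest node has a live constant, the weight of that constant at a state reveals the weight with which the state passes silently to the largest node. Identified states must agree on this weight, so the outermost loop can be cut open in the image.

If there is no live constant, we reroute the presentation into two parts whose images are smaller and together cover the whole image. The shape is reminiscent of the twin-crystals of [4]. Each part is solved by induction. Every value is now dead, so the overlap of the two images is itself an image of a layered system. The two solutions therefore agree on the overlap.

**Theorem 4.2.** *In both the weighted and the probabilistic case, $e\equiv f$ if and only if $e\sim f$.*

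*Proof.* Apply Proposition 3.1, using Lemmas 2.1, 4.1 and 4.2 and Theorem 4.1. ∎

**Remark 4.1.** For the Booleans, read $e^{r,w}$ as $(r\cdot e)^*(w\cdot 1)$. Then all our laws are derivable in Milner's system. That system also allows unguarded stars, together with the axiom $e^*=(1+e)^*$. By Lemma 2.1(b), an expression whose stars are guarded equals $e'$ or $1+e'$ for some guarded $e'$. Stars can therefore be made guarded from the inside out, and Theorem 4.2 gives the theorem of [4]. In the same way, Theorem 4.2 extends to any sound calculus that contains our laws and can rewrite unguarded loops into guarded ones.

## 5 Incompleteness of GKAT

A conditional is a sum weighted by disjoint tests. Tests have zero divisors, so condition 2 fails for them. We now show that completeness fails too. The notation of this section is independent of the previous ones.

GKAT expressions [8] are built from actions and Boolean tests $b$ using $ef$, the conditional $e+_bf$, and the while loop $e^{(b)}$. We identify a test with the set of atoms satisfying it. Provable equivalence $\equiv$ is generated by Boolean algebra and the following axioms.

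- **U1–U5:** $e+_be\equiv e$; $\;e+_bf\equiv f+_{\neg b}e$; $\;(e+_bf)+_cg\equiv e+_{bc}(f+_cg)$; $\;e+_bf\equiv be+_bf$; $\;eg+_bfg\equiv(e+_bf)g$.
- **S1–S5:** $(ef)g\equiv e(fg)$; $\;0e\equiv0$; $\;e0\equiv0$; $\;1e\equiv e$; $\;e1\equiv e$.
- **W1, W2:** $e^{(b)}\equiv e\,e^{(b)}+_b1$; $\;(e+_c1)^{(b)}\equiv(ce)^{(b)}$.
- **W3:** If $g\equiv eg+_bf$ and $e$ cannot terminate without an action, then $g\equiv e^{(b)}f$.

These axioms are sound for the semantics in languages of guarded strings [8].

**Theorem 5.1.** *Over four primitive tests and sixteen actions, there are GKAT expressions $e$ and $f$ that are bisimilar, and hence language equivalent, but satisfy $e\not\equiv f$.*

The uniqueness axiom is therefore not derivable. The axioms for bisimilarity in [9], which omit S3, are likewise incomplete without it.

### 5.1 Two equivalent programs

Choose nine atoms $\kappa,\mu,\pi,\beta,\eta,\varepsilon,\nu,\rho,\tau$, called *colours*. The actions are the nodes of the graph below. The successor $\checkmark_\alpha$ has colour $\alpha$ and stands for termination on the atom $\alpha$.

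| node | colour | successors |
|---|---|---|
| $K_1$ | $\kappa$ | $K_2,p,m,s,r,\checkmark_\pi$ |
| $K_2$ | $\kappa$ | $K_1,q$ |
| $M_1$ | $\mu$ | $M_2,p,k,r,\checkmark_\pi$ |
| $M_2$ | $\mu$ | $M_1,q$ |
| $P_1$ | $\pi$ | $P_2,j,k$ |
| $P_2$ | $\pi$ | $P_1,y$ |
| $p$ | $\beta$ | $u,t$ |
| $q$ | $\beta$ | $k,\checkmark_\tau,\checkmark_\nu$ |
| $j$ | $\eta$ | $y,K_1,s,t,\checkmark_\mu$ |
| $y$ | $\eta$ | $j,\checkmark_\kappa,\checkmark_\nu$ |
| $k$ | $\varepsilon$ | $K_1,\checkmark_\mu$ |
| $s$ | $\varepsilon$ | $\checkmark_\kappa,\checkmark_\pi$ |
| $m$ | $\nu$ | $M_1$ |
| $u$ | $\rho$ | $P_1$ |
| $r$ | $\rho$ | $\checkmark_\alpha$ for all colours $\alpha\ne\rho$ |
| $t$ | $\tau$ | $\checkmark_\alpha$ for all colours $\alpha\ne\rho$ |

The successors of each node have distinct colours, so the graph is a deterministic program. After a node is executed, the current atom selects the successor of that colour, and the program fails if there is none. Let $L_x$ be the language accepted after executing $x$. Every $L_x$ is nonempty.

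Write $\hat x$ for the action $x$ followed by the test "the atom is the colour of a successor of $x$". Write $[\alpha:e\mid\alpha':e']$ for $e+_\alpha(e'+_{\alpha'}1)$, and similarly for other numbers of cases. The next table defines some expressions and lists the successors that can be pending when each one finishes.

| expression | pending successors |
|---|---|
| $\mathbf P_j=(\hat P_1[\pi:\hat P_2\mid\eta:\hat j\mid\varepsilon:\hat k])^{(\pi)}$ | $y,K_1,s,t,\checkmark_\mu$ |
| $\mathbf P_y=(\hat P_1[\pi:\hat P_2[\eta:\hat y]])^{(\pi)}$ | $j,k,\checkmark_{\kappa,\nu}$ |
| $\mathbf M_q=(\hat M_1[\mu:\hat M_2[\beta:\hat q]])^{(\mu)}$ | $p,k,r,\checkmark_{\pi,\tau,\nu}$ |
| $\mathbf M_p=(\hat M_1[\mu:\hat M_2\mid\beta:\hat p[\rho:\hat u\mathbf P_y]])^{(\mu)}$ | $q,k,r,t,j,\checkmark_{\pi,\kappa,\nu}$ |
| $\mathbf K_q=(\hat K_1[\kappa:\hat K_2[\beta:\hat q[\varepsilon:\hat k]]\mid\nu:\hat m\mathbf M_q[\varepsilon:\hat k]])^{(\kappa)}$ | $p,s,r,\checkmark_{\pi,\tau,\nu,\mu}$ |
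| $\mathbf K_p=(\hat K_1[\kappa:\hat K_2\mid\beta:\hat p[\rho:\hat u\mathbf P_j]])^{(\kappa)}$ | $q,m,s,r,t,y,\checkmark_{\pi,\mu}$ |
| $\mathbf B=\mathbf K_p[\nu:\hat m\mathbf M_p\mid\eta:\hat y\mid\varepsilon:\hat s]$ | $q,r,t,j,k,\checkmark_{\pi,\mu,\kappa,\nu}$ |
| $\mathbf L=([\eta:\hat j\mid\varepsilon:\hat k]\mathbf B)^{(\eta\vee\varepsilon)}$ | $q,r,t,\checkmark_{\pi,\mu,\kappa,\nu}$ |
| $\mathbf W=\mathbf K_q[\beta:\hat p[\tau:\hat t]\mid\varepsilon:\hat s\mid\rho:\hat r]$ | $u$ and $\checkmark_\alpha$ $(\alpha\neq\rho)$ |
| $\mathbf Z=[\beta:\hat q[\varepsilon:\hat k]\mathbf W\mid\rho:\hat r\mid\tau:\hat t]$ | $u$ and $\checkmark_\alpha$ $(\alpha\neq\rho)$ |
| $\mathbf G=(\hat u\,\mathbf P_y\mathbf L\mathbf Z)^{(\rho)}$ | $\checkmark_\alpha$ $(\alpha\neq\rho)$ |

In each row the pending successors have distinct colours, and these differ from the colours in the row's loop guard, if it has one. Reading down the table, each test therefore selects the successor that the graph prescribes. Consequently
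$$e=\hat k\,\mathbf W\mathbf G\qquad\text{and}\qquad f=\hat k\,\mathbf B\mathbf L\mathbf Z\mathbf G$$
both execute $k$ and then follow the graph step for step. They are bisimilar.

### 5.2 An invariant of derivations

We run expressions on finite *stacks*. Given an atom $\alpha$, the top of the stack is rewritten as follows.

- A test is popped if it contains $\alpha$, and rejects otherwise.
- A conditional is replaced by the branch that $\alpha$ selects.
- $(gh)::F$ becomes $g::h::F$.
- $g^{(b)}::F$ becomes $g::g^{(b)}::F$ if $\alpha\in b$, and $F$ otherwise.

A *step* ends when an action is popped and executed. The empty stack accepts, and endless rewriting rejects. This machine computes the usual language semantics, and only finitely many stacks are reachable from a given one. A step is *live* if it executes an action and leaves a stack with nonempty language. We write $Fw$ for the stack reached along a sequence $w$ of live steps.

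An *$x$-program* is a stack with language $L_x$. Its sequences of live steps are exactly the paths from $x$, which we write without their initial node. We abbreviate three cycles as $\mathsf K=K_2K_1$, $\mathsf M=M_2M_1$ and $\mathsf P=P_2P_1$.

A run *stays in* a stack $H$ if every stack it passes through has $H$ as a suffix. Every infinite run has a unique *header*: a stack $H=g^{(b)}::F$ that the run eventually stays in and passes through infinitely often. To see this, take the least stack height that occurs infinitely often. Eventually the entry at that height is never popped. It can be replaced by a proper subexpression only finitely often, so it ends up as a loop.

A program $C$ is *settled* for a cycle $w$ if the run of $w^\omega$ from $C$ stays in its header from the start. For every $C$, the program $Cw^n$ is settled for all large $n$. The *inside* of a settled program is the set of nodes executed along paths from it that stay in the header.

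Lemma 5.1 shows that a program settled for $\mathsf K$ or $\mathsf M$ has exactly one of $p,q$ inside, and that one settled for $\mathsf P$ has exactly one of $j,y$ inside. We call this node the *type*. The type depends only on the header, which executes the other node on their common colour. So every $K_1$-, $M_1$- or $P_1$-program acquires a type by running the corresponding cycle until it settles.

**Lemma 5.1.** *Let $C$ be a settled program.*

*(a) For the cycle $\mathsf P$, exactly one of $j,y$ is inside. In type $j$ we have $CP_2y=Cjy$ and $CkK_1=CjK_1$. In type $y$ we have $Cj=CP_2yj$.*

*(b) For $\mathsf M$, exactly one of $p,q$ is inside. In type $q$ we have $Ck=CM_2qk$. In type $p$, the program $D=CpuP_1$ has type $y$, and $Ck=D\mathsf P^nk$ for all $n$.*

*(c) For $\mathsf K$, the inside is either $\{K_1,K_2,q,m,M_1,M_2,k\}$ or $\{K_1,K_2,p,u,P_1,P_2,j,k\}$. Every path within the inside stays in the header.*

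*(d) For the cycle $yj$ at $j$, put $A=CK_1$. Then $A$ and every $A\mathsf K^nmM_1$ have type $p$, and $A\mathsf K^nK_2q=AmM_1\mathsf M^iM_2q$ for all $n,i$.*

Lemma 5.1 counts the ways out of a loop, in the spirit of the inexpressibility argument of Kozen and Tseng [13]. Types are not themselves invariant under derivations, so we retain only part of the information they carry.

**Definition 5.1.** A program is *marked* if some path avoiding $y$ leads from it to a $P_1$-program of type $y$. A $K_1$-program $C$ is *strict* if it has type $p$ and every $C\mathsf K^n$ is marked.

For stacks $F$ and $F'$, write $F\simeq F'$ if they have the same language and the following holds. Whenever $w$ is a sequence of live steps ending in the action $x$, and $Fw$ is an $x$-program, the programs $Fw$ and $F'w$ agree on being marked and on being strict.

A program is marked exactly when one of its successors other than $y$ is marked, and $C$ is strict exactly when $C\mathsf K$ is. So $\simeq$-equivalent programs themselves agree on both properties. Moreover, $F\simeq F'$ holds exactly when the languages agree and every live step leads to $\simeq$-equivalent stacks.

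The key fact is that the equalities between stacks determine both properties. For $x$-programs $C$ and $D$, say that $D$ *obeys* $C$ if $Cw=Cw'$ implies $Dw\simeq Dw'$ for all paths $w,w'$.

**Lemma 5.2.** *If $D$ obeys $C$, then $C$ and $D$ agree on being marked and on being strict.*

**Lemma 5.3.** *If $g\equiv h$, then $g::F\simeq h::F$ for every stack $F$.*

*Proof of Theorem 5.1.* Run $e$ and $f$ through the actions $k$ and $K_1$. For $e$, the resulting program runs $\mathsf K^\omega$ in the loop $\mathbf K_q$. It has type $q$ and is not strict. For $f$, it runs $\mathsf K^\omega$ in $\mathbf K_p$ and has type $p$. Each path $\mathsf K^nmM_1puP_1$ then leads into $\mathbf P_y$, so this program is strict. By Lemma 5.3, $e\not\equiv f$. ∎

## 6 Discussion and Future Work

Without 1, conditional and probabilistic branching have the same completeness theory [6]. With 1 they separate. Cancellation enters our completeness proof only where a loop has a live exit, and there it determines the weight with which a state returns to the head of the loop. In GKAT, returning on the atoms that leave a loop says nothing about returning on the others.

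We have not characterised the kinds of branching for which completeness holds. Semirings with negative weights, and mixtures of probability with nondeterminism, lie outside Theorem 4.2. We also do not know whether uniqueness for systems of some bounded size would make GKAT complete.

## A Proofs from Section 2

**Proof of Lemma 2.1.** (a) Let $\bar\partial e$ be $\partial e$ with its targets taken modulo $\equiv$. We show by induction on derivations that $e\equiv f$ implies $\bar\partial e=\bar\partial f$.

The clauses for $\partial$ compute $\bar\partial$ of a compound expression from the classes of its arguments and their values under $\bar\partial$. This handles congruence. The two sides of each equation have the same $\partial$, up to applying (M) to the targets. For (RSP), the induction hypothesis gives
$$\bar\partial g=r\cdot\bar\partial e\,[(a,e'):=(a,e'g)]+w\cdot\bar\partial f.$$
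This equals $\bar\partial(e^{r,w}f)$, because $e'g\equiv(e'e^{r,w})f$.

(b) Use induction on $e$. Sums need (T), products need (D) and (M), and loops need (U) as well. ∎

**Proof of Lemma 2.2.** Write the right-hand side as $r\cdot(ex)+w\cdot f$, where $e$ is a sum of the terms $a_ig_i$ and $f$ is a sum of the $c_j$. In the weighted case take $r=w=1$. In the probabilistic case take the total weights of the two sums, and normalise each nonzero sum. (This splitting is called *malleability* in [6].) The expression $e$ is guarded. Then $e^{r,w}f$ is a solution by (U), (D) and (M), and it is the only one by (RSP). ∎

## B Proofs from Section 4

**Proof of Lemma 4.1.** Identify the constant 1 with $\checkmark$. For each $e$ we build a layered presentation $N_e$ with states $X_e$, a labelling $\ell:N_e\to\mathrm{Exp}$, and a sum $\iota_e\in T(\{\checkmark\}+A\times X_e)$. The labelling will send $\delta(n)$ to $\partial\ell(n)$ and $\iota_e$ to $\partial e$. The only constant will be $\checkmark$, and no node will have both $\checkmark$ and a silent edge.

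- For $1$, take no nodes and $\iota=\checkmark$.
- For $a$, take one state $x$, with $\rho(x)=\checkmark$, $\ell(x)=1$ and $\iota=(a,x)$.
- For a sum, take the disjoint union and $\iota=\sum_i w_i\cdot\iota_{e_i}$.
- For $ef$, take $N_e\sqcup N_f$. Replace $\checkmark$ by $\iota_f$ in $N_e$ and in $\iota_e$, and multiply the labels of $N_e$ on the right by $f$.
- For $e^{r,w}$, add a new largest hub $h$ labelled $e^{r,w}$, with $\rho(h)=\iota=r\cdot\iota_e+w\cdot\checkmark$. Replace $\checkmark$ by $h$ in $N_e$, and multiply the labels of $N_e$ on the right by $e^{r,w}$.

Unions are ordered so as to extend the orders of their parts. The conditions on $\ell$ are the defining clauses of $\partial$, and (L1) is clear.

For (L2), a closed walk that avoids the new hub lies in one old presentation. The paths that (L2) constrains there meet no $\checkmark$, so they are unchanged. For the new hub, (L2) holds because it is largest and no other node has a constant.

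Finally, given $e$ and $f$, take $N_e\sqcup N_f$ and add two states with equations $\iota_e$ and $\iota_f$, labelled $e$ and $f$. ∎

**Components.** The next two proofs share a construction. Let $Z$ be a strongly connected component of a layered presentation, with largest node $h$. Let $s$ be a solution on the nodes outside $Z$ that are reachable from $Z$, and suppose it satisfies the second claim of Lemma 4.2. Define $Z^s$ by first replacing each hub $k\notin Z$ by $\delta(k)$, and then each move $(a,x)$ with $x\notin Z$ by the constant $a\,s(x)$.

A path that leaves $Z$ never returns. So by (L2), an edge that leaves $Z$ from a node other than $h$ cannot lead to a live constant. New live constants therefore appear only at $h$. The paths constrained by (L2) in $Z$ never meet $h$, so $Z^s$ is layered.

**Proof of Lemma 4.2.** The second claim follows from the first. The nodes reachable from $n$ form a layered presentation with only dead constants, and if $s$ solves it, then so does $s(-)0$.

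We prove the first claim by induction on the number of nodes and then on the number of edges. The empty presentation is trivial. If $N$ is not strongly connected, choose a component $Z$ with no incoming edges. Then $N\setminus Z$ has a unique solution $s$. Its extensions to solutions of $N$ are the solutions of $Z^s$, of which there is exactly one.

Now let $N$ be strongly connected with largest node $h$. If $h$ has no outgoing edge, then $N=\{h\}$ and the claim is trivial. Otherwise, for $c\in\mathbb E$, let $N_c$ be $N$ with $\rho(h)$ replaced by $c$. This presentation is layered and has fewer edges.

Let $g$ solve $N_1$. By (L2), all constants outside $h$ are dead, so $g(-)c$ solves $N_c$ and is its only solution. The solutions of $N$ are thus the maps $g(-)c$ with $c=\rho(h)[g(-)c]$. Since $h$ has no silent edge, Lemma 2.2 gives exactly one such $c$. ∎

**Proof of Theorem 4.1.** Let $N$ be a layered presentation, and let $q$ be a homomorphism from its system onto $Y$. Solutions of $Y$ pull back to $N$, so there is at most one.

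We prove existence by lexicographic induction on $|Y|$, the number of nodes of $N$, and its number of edges. Lemma 2.2 covers $|Y|\le1$, so assume $|Y|\ge2$. Since summands do not cancel, paths between states of $N$ project to paths in $Y$, and paths in $Y$ lift to $N$.

*Case 1: $N$ is not strongly connected.* Let $C$ be a component of $Y$ with no incoming edges. The nodes reachable from $q^{-1}(Y\setminus C)$ present a layered system with image $Y\setminus C$. By induction, $Y\setminus C$ has a solution $v$. By uniqueness, $v\circ q$ agrees with the solution $s$ of $N$ on $q^{-1}(Y\setminus C)$.

Choose $x\in q^{-1}(C)$ whose set of reachable nodes is minimal, and let $Z$ be its component. By minimality, a state reachable from $x$ lies in $Z$ exactly when it lies over $C$. By path lifting, the states of $Z$ cover $C$. So $q$ maps the system of $Z^s$ onto $Y|_C^v$. Since $Z$ has fewer nodes than $N$, induction gives a solution of $Y|_C^v$. Together with $v$, it solves $Y$.

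In the remaining cases $N$ is strongly connected, with largest node $h$. By (L2), only $h$ can have a live constant.

*Case 2: $\rho(h)$ contains a live constant $c$.* Let $N_1$ be as in the previous proof. Write its flattened equations as $\omega(n)+\lambda_n\cdot1$, where $\omega(n)$ consists of moves and dead constants. Use a bar for images under $q$, and put $\theta=\overline{\rho(h)}$. Then for each state $x$,
$$\overline{\delta(x)}=\overline{\omega(x)}+\lambda_x\cdot\theta.\tag{1}$$
The coefficient of $c$ here is $\lambda_x\theta(c)$. By condition 2, $\lambda_x$ depends only on $q(x)$. If addition is cancellative, so does $\overline{\omega(x)}$.

If addition is idempotent, we first adjust $N_1$. Consider a move or constant $m$ of weight $w$ at a node $n\neq h$, and put $w'=\lambda_n\theta(\bar m)$. Delete $m$ if $w+w'=w'$, and otherwise give it the weight $w+w'$. The presentation stays layered, and the $\lambda_n$ do not change.

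To compute the effect, fix a state $x$ and a move or dead constant $\bar m$ of $Y$, and put $l=\lambda_x\theta(\bar m)$. By (L1), the silent edges from $x$ form a single path. If this path reaches $n$ with weight $\mu$, then $\mu\neq0$ and $\lambda_x=\mu\lambda_n$. A term of weight $w$ at $n$ with image $\bar m$ used to contribute $\mu w$ to the coefficient of $\bar m$ in $\overline{\omega(x)}$. By condition 2, it is deleted exactly when $\mu w+l=l$. Otherwise it now contributes $\mu w+l$.

By idempotence, the new coefficient of $\bar m$ is therefore $0$ if $\overline{\delta(x)}(\bar m)=l$, and $\overline{\delta(x)}(\bar m)$ otherwise. So (1) still holds, and $\overline{\omega(x)}$ now depends only on $q(x)$.

In either situation, $q$ maps $N_1$ onto a system with carrier $Y$ and equations $\omega_y+\lambda_y\cdot1$, where $\delta_Y(y)=\omega_y+\lambda_y\cdot\theta$. Since $N_1$ has fewer edges than $N$, this system has a solution $g$. By Lemma 2.2, choose $d$ with $d=\theta[g(-)d]$. Dead constants absorb $d$, so
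$$g(y)d=\omega_y[g(-)d]+\lambda_y\cdot d=\delta_Y(y)[g(-)d].$$
Thus $g(-)d$ solves $Y$.

*Case 3: all constants are dead.* List the components of $N\setminus\{h\}$ as $Z_1,Z_2,\dots$, so that edges between different components lead to smaller indices. Let $i$ be least such that the states of $\{h\}\cup Z_1\cup\dots\cup Z_i$ cover $Y$. As $|Y|\geq2$, we have $i\ge1$. Put
$$B_1=\{h\}\cup Z_1\cup\dots\cup Z_{i-1},\qquad B_2=Z_i,\qquad h_j=\max B_j,$$
and let $Y_j$ be the image of the states of $B_j$. Then $Y_1\ne Y=Y_1\cup Y_2$.

Every edge leaving $B_j$ starts at $h_j$. For $B_1$ this follows from the ordering of the components. For $B_2$, an edge leaving from another node could be continued to $h$ without re-entering $B_2$, contradicting (L2) for $h_2$.

Choose sections $\sigma_j:Y_j\to B_j$ of $q$. Define a presentation $N'$ on $B_1\sqcup B_2$ by changing only the equations of $h_1$ and $h_2$. The new equation of $h_j$ is $\delta(h_j)$, with each target $x$ rerouted to $\sigma_j(q(x))$ if $q(x)\in Y_j$, and to $\sigma_{3-j}(q(x))$ otherwise. The map $q$ is still a homomorphism. Order $N'$ by $B_1\setminus\{h_1\}<B_2<h_1$, keeping the old order within each $B_j$.

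This presentation is layered. Condition (L1) is inherited, and (L2) is trivial for $h_1$. It holds for $h_2$ because a closed walk through $h_2$ that avoids $h_1$ lies in $B_2$, and paths leave $B_2$ only through $h_2$. For any other node, the relevant closed walks and paths lie in a single $B_j\setminus\{h_j\}$, where nothing has changed.

If $Y_2=Y$, then no edge of $N'$ leaves $B_2$. So $B_2$ is a layered presentation with image $Y$ and fewer nodes than $N$, and induction applies.

Otherwise, let $s$ solve $N'$. All its values are dead. Define $v_j=s\circ\sigma_{3-j}$ on $Y\setminus Y_j$. Replacing the moves that leave $B_j$ by their values under $s$ gives a layered presentation with image $Y|_{Y_j}^{v_j}$. Since $|Y_j|<|Y|$, this image has a solution $t_j$. By uniqueness, $s=t_j\circ q$ on the states of $B_j$. In particular, $v_1$ is a restriction of $t_2$, and $v_2$ is a restriction of $t_1$.

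Put $J=Y_1\cap Y_2$ and $v=v_1\cup v_2$. Then $t_1$ and $t_2$ both restrict to solutions of $Y|_J^v$. This system is an image of a layered one: in $N$, replace each move $(a,x)$ with $q(x)\notin J$ by the dead constant $a\,v(q(x))$, and delete the states outside $q^{-1}(J)$. It therefore has at most one solution. Hence $t_1=t_2$ on $J$, and $t_1\cup t_2$ solves $Y$. ∎

## C Proofs from Section 5

### C.1 Loops

Let $C$ be settled for a cycle $w$, with header $H=g^{(b)}::F$ and inside $I$. An *exit* is a successor of a node in $I$ that is not itself in $I$. It may be a $\checkmark_\alpha$.

A step that leaves $H$ passes through $H$ on an atom outside $b$, and has the same outcome as the step of $H$ on that atom. This gives the following facts.

- **(H1)** Exits have pairwise distinct colours, none of them in $b$. Also, $b$ contains the colour of a node of $w$, since the run enters the loop body infinitely often.
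- **(H2)** Call a node *trapped* if its colour is in $b$, or is the colour of an exit other than the node itself. A step to a trapped node stays in $H$.
- **(H3)** For a fixed exit node $z$, all paths that stay in $H$ and then continue with $z$ end in the same stack.
- **(H4)** If a path from $C$ followed by $w'^\omega$ stays in $H$, then the header of this run has $H$ as a suffix. Its inside is therefore contained in $I$.

Suppose no node of $w$ has colour $\rho$. Then $r,t\notin I$ by (H1). If $q\in I$, then $\checkmark_\tau$ is an exit, so $t$ is neither inside nor an exit. Since $t$ is a successor of $p$ and of $j$, we obtain
$$q\in I\ \Longrightarrow\ p,j\notin I.\tag{2}$$
This applies to every cycle considered below.

**Proof of Lemma 5.1.** (a) Here $\pi\in b$, so $K_1,s\notin I$. The nodes $j$ and $y$ have the same colour, so they are not both exits.

If $j\in I$, then $K_1$ and $s$ are exits. So $\checkmark_\kappa$ is not an exit, and $y\notin I$. Thus $y$ is an exit, $j$ and $k$ are trapped, and (H3) gives both equations. If $j\notin I$, then $j$ is an exit, $y$ is trapped, and (H3) gives the remaining equation.

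(b) Here $\mu\in b$, so $k,j\notin I$. Thus $k$, $r$ and $\checkmark_\pi$ are exits. By (H1) and (2), exactly one of $p,q$ is inside, and it is trapped. In type $q$, apply (H3). In type $p$, the nodes $u,P_1,P_2$ are trapped. So $D$ has type $y$ by (H4), since $j\notin I$. The equation follows from (H3).

(c) Here $\kappa\in b$, so $y,s\notin I$. Thus $s$, $r$ and $\checkmark_\pi$ are exits, and $k,u,P_1,P_2$ are trapped. Again exactly one of $p,q$ is inside, and it is trapped. In both cases $k\in I$, so $\checkmark_\mu$ is an exit and $M_1,M_2$ are trapped.

If $q\in I$, then $\checkmark_\nu$ is an exit and $m$ is trapped. This gives the first set. If $p\in I$, then $y$ is an exit and $j$ is trapped. Were $m$ inside, (b) and (H4) would put $q$ or $y$ in $I$. So $m$ is an exit, which gives the second set.

(d) Since $j,y\in I$, all of $\checkmark_\kappa,\checkmark_\mu,\checkmark_\nu$ are exits. So $K_1,K_2,m,M_1,M_2$ are trapped. By (2), $q$ is an exit. Now apply (H4) and (H3). ∎

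### C.2 Markings

Say that a $P_1$-program $D$ *satisfies* $(E_j)$ if, for all large $n$, the type-$j$ equations of Lemma 5.1(a) hold up to $\simeq$ with $C=D\mathsf P^n$. Define $(E_y)$ in the same way. Define $(E_q)$ for $M_1$-programs using the type-$q$ equation of Lemma 5.1(b). A program satisfies the condition named after its own type, and so does any program that obeys it.

Call $D$ *tame* if, along paths avoiding $y$, it reaches only $P_1$-programs that satisfy $(E_j)$ and only $M_1$-programs that satisfy $(E_q)$. All these properties are invariant under $\simeq$. Tameness is inherited along paths avoiding $y$.

Call a $K_1$-program *deep* if it is $\simeq$-equivalent to $JK_1$ for some $j$-program $J$ settled for $yj$. Deep programs are strict, by Lemma 5.1(d) and (b).

**Lemma C.1.** *If $D$ satisfies $(E_j)$ and $(E_y)$, then $D\mathsf P^njK_1$ is deep for all large $n$. In particular, $D$ is marked.*

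*Proof.* For $J=D\mathsf P^nj$ we have $J\simeq D\mathsf P^nP_2yj\simeq Jyj$. So $J\simeq J(yj)^i$ for all $i$, and the latter program is settled for large $i$. ∎

**Lemma C.2.** *No tame program is marked.*

*Proof.* Let $\mathcal S$ be the set of tame, deep $K_1$-programs. A tame marked program reaches a tame $P_1$-program of type $y$, so Lemma C.1 would make $\mathcal S$ nonempty. We show that $\mathcal S$ is empty.

First, $\mathcal S$ is closed under each path $w_n=\mathsf K^nK_2qkK_1$. Let $A\in\mathcal S$. Up to $\simeq$, we may assume that $A=JK_1$ with $J$ settled for $yj$. Put $B=AmM_1\mathsf M^i$ with $i$ large, and $D=BpuP_1$. Then $B$ is settled of type $p$, and $D$ is tame of type $y$. For large $l$,
$$Aw_n=BM_2qkK_1\simeq BkK_1=D\mathsf P^lkK_1\simeq D\mathsf P^ljK_1 .$$
The four steps use Lemma 5.1(d), $(E_q)$, Lemma 5.1(b) and $(E_j)$, in that order. The last program is in $\mathcal S$ by Lemma C.1.

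Now suppose $A\in\mathcal S$, and let $n$ exceed the number of stacks reachable from $A$. For large $i$, the program $A'=Aw_n^i$ lies in $\mathcal S$ and is settled for $w_n$. Its inside contains $q$, so by (2) it does not contain $p$.

The run of $\mathsf K^n$ from $A'$ stays in the header and repeats a stack, so the whole run of $\mathsf K^\omega$ stays in the header. By (H4), $A'$ has type $q$. But $A'$ is deep, hence strict, hence of type $p$. This is a contradiction. ∎

**Proof of Lemma 5.2.** If $D$ obeys $C$, then $Dw$ obeys $Cw$ for every path $w$.

*Marking.* Suppose $C$ is not marked. Along paths avoiding $y$, it reaches only $P_1$-programs of type $j$. By Lemma 5.1(b), it also reaches only $M_1$-programs of type $q$. So $D$ is tame, and it is not marked by Lemma C.2.

Suppose instead that $Cw$ has type $y$ for some path $w$ avoiding $y$. Then $Dw$ satisfies $(E_y)$. If $Dw$ has type $y$, it is marked. If it has type $j$, it is marked by Lemma C.1. Either way, $D$ is marked.

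*Strictness.* Let $C$ and $D$ be $K_1$-programs. If their types agree, the result follows from the first part. Suppose their types differ, and take $n$ such that $C'=C\mathsf K^n$ and $D'=D\mathsf K^n$ are both settled. Name these two programs $C_p$ and $C_q$ according to their types. Then $D'$ obeys both of them.

Call a path from $K_1$ a *$p$-path* or a *$q$-path* if it lies within the inside of $C_p$ or $C_q$, respectively. We claim that for each path $w$ avoiding $y,s,r,t$, there is a $p$-path or $q$-path $w'$ with the same endpoint such that $D'w\simeq D'w'$.

We use induction on $w$. By Lemma 5.1(c), there are only three ways to leave an inside, and (H3) handles each:

- A $q$-path $w'$ is followed by $p$. Then $C_qw'p=C_qp$, and $p$ is a $p$-path.
- A $p$-path $w'$ is followed by $q$. Then $C_pw'q=C_pK_2q$, and $K_2q$ is a $q$-path.
- A $p$-path $w'$ is followed by $m$. Then $C_pw'm=C_pm$, and $m$ is a $q$-path.

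Since $D'$ obeys both programs, the claim follows.

If $w'$ ends in $P_1$, it is a $p$-path, and $C_pw'$ has type $j$ by (H4). If it ends in $M_1$, it is a $q$-path, and $C_qw'$ has type $q$ by (H4). No path continues past $s$, $r$ or $t$, so $D'$ is tame. By Lemma C.2 and the first part, neither $D'$ nor $C'$ is marked. So neither $C$ nor $D$ is strict. ∎

### C.3 The axioms

We derive three principles from Lemma 5.2.

**Transfer.** *Let $\theta$ be a language-preserving map into stacks, defined on a set of stacks closed under live steps. If $(\theta C)\alpha\simeq\theta(C\alpha)$ for every live step $\alpha$, then $\theta C\simeq C$ for all $C$.*

By induction, $(\theta C)w\simeq\theta(Cw)$. So $\theta C$ obeys $C$ whenever $C$ is a program. Applying Lemma 5.2 to each program $Cw$ gives the claim.

Below, $\bullet$ is a product of 1s so long that it is not a subexpression of any other stack entry involved. It serves to mark a position in the stack.

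**Suffixes.** *If $F\simeq F'$, then $R::F\simeq R::F'$ for every stack $R$.*

On the stacks reachable from $R::\bullet::F$, put $\theta(R'::\bullet::F)=R'::F'$, and let $\theta$ fix the stacks without $\bullet$. A step within $R'$ commutes with $\theta$. A step past $\bullet$ compares $F\alpha$ with $F'\alpha$, and these are $\simeq$-equivalent. Transfer gives $R::F'\simeq R::\bullet::F$. Taking $F'=F$ gives the same for $R::F$.

**Loops.** *Let $G$ have the same language as $g^{(b)}::F$. Suppose that each live step $\alpha$ of $G$ satisfies $G\alpha\simeq(g::G)\alpha$ if $\alpha\in b$, and $G\alpha\simeq F\alpha$ otherwise. Then $G\simeq g^{(b)}::F$.*

On the stacks reachable from $g^{(b)}::\bullet::F$, put $\theta(R::g^{(b)}::\bullet::F)=R::G$, and let $\theta$ fix the stacks without $\bullet$. A step within $R$ commutes with $\theta$. A live step that reaches the loop either executes an action of $g$ or leaves the loop, and the hypothesis covers both cases. Apply Transfer, and remove $\bullet$ by Suffixes.

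**Proof of Lemma 5.3.** Write $g\approx h$ if $g::F\simeq h::F$ for all $F$. We show that $\approx$ is a congruence closed under the axioms. All the required language equalities follow from soundness [8].

*Congruence.* For conditionals, compare first steps. For products, if $g\approx g'$ and $h\approx h'$, then Suffixes gives
$$g::h::F\simeq g::h'::F\simeq g'::h'::F.$$
For loops, if $g\approx g'$, apply Loops to $g^{(b)}$ with $G=g'^{(b)}::F$. The same argument allows a guard to be replaced by an equivalent test.

*Axioms.* The two sides of U1–U5, S4, W1 and the Boolean laws take identical steps. Those of S2 and S3 have empty language. Axioms S1 and S5 follow from Suffixes, since $(gh)::F\simeq g::h::F$ and $1::F\simeq F$.

For W2, apply Loops to $(g+_c1)^{(b)}$ with $G=(cg)^{(b)}::F$. A live step $\alpha\in b$ must lie in $c$, and on such a step both $G$ and $(g+_c1)::G$ rewrite to $g::G$.

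For W3, suppose $h\approx gh+_bh'$. This is precisely the hypothesis of Loops for $G=h::F$ and the stack $g^{(b)}::h'::F$. Hence $h\approx g^{(b)}h'$. ∎
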